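\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{defn}{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Generalized K\"ahler metrics and split tangent bundles]
{Generalized K\"ahler metrics on K\"ahler manifolds with split tangent bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a compact K\"ahler manifold of complex dimension at most five
carries a non-trivial generalized K\"ahler structure with commuting complex
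structures exactly when its tangent bundle is the sum of two integrable
holomorphic sub-bundles. For non-uniruled manifolds we prove this in every
dimension, and identify those which occur as the quotients of K\"ahler products.
\end{abstract}

\maketitle

\section{Introduction}

A {\it generalized K\"ahler structure} \cite{GHR,Gu} may be described as a
Riemannian metric $g$ with two orthogonal complex structures $J_\pm$ whose
fundamental forms $F_\pm$ obey
\begin{equation}\label{GK}
d^c_+F_++d^c_-F_-=0,\qquad dd^c_+F_+=0 .
\end{equation}
It is {\it non-trivial} if $J_+\ne\pm J_-$. Apostolov and Gualtieri
\cite[Thm.~4]{AG} proved that when $J_+$ and $J_-$ commute, the eigenbundles of
$J_+J_-$ are holomorphic and integrable. Conversely, call a complex manifold
$(M,J)$ {\it split} if it is given a decomposition $TM=T_+\oplus T_-$ into
integrable holomorphic sub-bundles of positive rank. It then has two commuting
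complex structures, $J_+=J$ and $J_-=-J|_{T_+}+J|_{T_-}$, and one is led to the
following problem \cite[Question~2]{AG}.

\vspace{0.2cm}\noindent{\it Question.} Does a compact split manifold carry a
metric $g$ for which $(g,J_+,J_-)$ is generalized K\"ahler?

\vspace{0.2cm}
The main theorem of \cite{AG} gives a positive answer for complex surfaces, and
lists the surfaces concerned. From complex dimension three on there are
non-K\"ahler counterexamples \cite[Ex.~1,~2]{AG}. Apostolov and Gualtieri
conjectured that the answer is positive on all manifolds of K\"ahler type, and
verified this for K\"ahler--Einstein manifolds.

Much has since been learned about the underlying complex manifolds.
Beauville \cite{Be} conjectured that a compact split K\"ahler manifold has the form
\begin{equation}\label{cover}
M=(X\times Y)/\Gamma,\qquad T_+=TX,\quad T_-=TY,
\end{equation}
where $X,Y$ are simply connected and $\Gamma=\pi_1(M)$ acts diagonally. After
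partial results, among them \cite{BPT,CP,Ho}, this was proved in the recent
preprint \cite{OA}. It does not answer the Question, because it puts no invariant
metric on $X$ or $Y$. Indeed there need not be one, as flat $\C P^1$-bundles with
non-unitary monodromy show. To our knowledge, the conjecture of Apostolov and
Gualtieri has remained open in every complex dimension greater than two. We prove
the following.

\begin{thm}\label{main}
Let $(M,J)$ be a compact split manifold of K\"ahler type. Suppose that one of the
two summands, say $T_-$, has one of the following properties:
\begin{enumerate}
\item[\rm (a)] the rational curves tangent to $T_-$ do not cover $M$;
\item[\rm (b)] the complex rank of $T_-$ is at most two.
\end{enumerate}
Then $(M,J_+,J_-)$ admits generalized K\"ahler metrics, in a family depending on
a smooth function on $M$.

In particular, a compact manifold $(M,J)$ of K\"ahler type and of complex
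dimension at most five admits a non-trivial generalized K\"ahler structure with
$J_+=J$ and $[J_+,J_-]=0$ if and only if it can be split.
\end{thm}

The theorem rests on a metric strengthening of Beauville's conjecture.

\begin{thm}\label{metric}
Let $M=(X\times Y)/\Gamma$ be a compact K\"ahler manifold as in \eqref{cover}. If
$Y$ is not covered by rational curves, then it carries a $\Gamma$-invariant
K\"ahler metric.
\end{thm}

This extends to all dimensions the description of the non-ruled K\"ahler
surfaces, cases (b)--(d), in \cite[Thm.~1]{AG}.

\begin{cor}\label{class}
For a non-uniruled compact manifold $(M,J)$ of K\"ahler type, the following are
equivalent:
\begin{enumerate}
\item[\rm (i)] there is a non-trivial generalized K\"ahler structure with $J_+=J$
and $[J_+,J_-]=0$;
\item[\rm (ii)] $TM$ is the direct sum of two non-zero holomorphic sub-bundles;
\item[\rm (iii)] $M$ is the quotient of a product of two K\"ahler manifolds of
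positive dimension by a group acting freely and diagonally by holomorphic
isometries.
\end{enumerate}
\end{cor}

To prove Theorem~\ref{metric} we use the derivation $D$ of the cohomology ring
induced by rotating $T_+$ while keeping $T_-$ fixed. In section~\ref{two} we show
that its flow on $H^{1,1}$ is bounded. In section~\ref{three} we show that, on a
resolution of a minimal model, this flow preserves the K\"ahler cone of the model
modulo the canonical class. Averaging gives a K\"ahler class killed by $D$, and in
such a class a suitable Monge--Amp\`ere equation has a product solution.
Section~\ref{four} reduces the general case to this one.

Besides published results, we use three theorems from recent preprints: the
splitting \eqref{cover} from \cite{OA}, a positivity theorem of Cao and P\u aun
(Theorem~\ref{psef}), and the K\"ahler minimal model program
(Theorem~\ref{mmp}). We do not settle the whole conjecture of \cite{AG}. The case
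left open is that in which $X$ and $Y$ are both covered by rational curves and
both have dimension at least three.

\section{K\"ahler geometry}\label{two}

In this section $(M,\omega_0)$ is a compact connected K\"ahler manifold of complex
dimension $n$, with a fixed volume form $dV$. We identify real $(1,1)$-forms with
Hermitian forms, writing $\alpha(v)$ for the value of $\alpha$ on a $(1,0)$-vector
$v$. We put $\Delta_\omega=\tr_\omega\ddb$, and the class of a line bundle or
divisor means $2\pi c_1$. We first recall the uniform estimates that we need.

\begin{thm}\label{est}
Let $\theta\le A\omega_0$ and $\omega=\theta+\ddb\varphi$ be K\"ahler forms.
Suppose that the probability measure $m=\omega^n/\int\omega^n=e^{\psi}dV$ satisfies
$\psi\le A$. Then the following hold, with constants $C$ depending only on
$(M,\omega_0,dV,A)$.
\begin{enumerate}
\item[\rm (i)] \cite[Thm.~A]{DGG} The oscillation of $\varphi$ is at most $C$.
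\item[\rm (ii)] \cite{GPSS}, \cite[Thm.~A]{GT} There is a symmetric Green kernel
$G\ge0$ with $\int G(x,\cdot)\,dm=C$ and
$w(x)=\int w\,dm-\int G(x,\cdot)\Delta_\omega w\,dm$ for all smooth $w$.
\item[\rm (iii)] \cite{Yau}, \cite[App.~B]{BBEGZ} Suppose also that
$\ddb\psi\ge-A\omega_0$, and that $\theta+\ddb\rho\ge A^{-1}\omega_0$ for a
function $\rho\le0$ with analytic singularities, smooth off its poles. Then
$\omega\le Ce^{-C\rho}\omega_0$.
\end{enumerate}
\end{thm}

From now on $M$ is split, with $T_+$ and $T_-$ of ranks $p$ and $q$. We use local
holomorphic product coordinates $(x,y)\in\C^p\times\C^q$, and write
$\partial=\partial_++\partial_-$, $v=v_++v_-$ and $K_\pm=\det T_\pm^*$. The diagonal
blocks of a real $(1,1)$-form are $\alpha_{\pm\pm}(v)=\alpha(v_\pm)$.

Let $P$ be the derivation on forms which counts the factors $dx_j$. It commutes
with $\bar\partial$, so by the Hodge decomposition it induces a derivation of
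$H^*(M,\C)$ preserving types. The same holds for its complex conjugate $\bar P$.
Both act by $p$ in top degree, and both are projections on $H^{1,1}$, where $P$
corresponds to the decomposition $H^1(T_+^*)\oplus H^1(T_-^*)$ used in \cite{Be}.
On forms and on cohomology we put
$$D=i(P-\bar P).$$
This is a real derivation, and $e^{sD}$ preserves the polynomial $b\mapsto b^n$ on
$V=H^{1,1}(M,\R)$.

\begin{defn}
A class $b\in V$ is {\it pure} if $Db=0$. In this case $b_+=Pb$ and $b_-=b-b_+$
are real, and $b_+^{p+1}=b_-^{q+1}=0$.
\end{defn}

If a line bundle has transition functions depending on $x$ alone, then the local
weights $\phi$ of a smooth metric give a global form $\partial_-\phi$. Its class
$c$ therefore satisfies $Pc=c$, and is pure because it is real. The same holds with
$y$ in place of $x$, now with $Pc=0$. In particular the classes of $K_\pm$ and
$K_M$ are pure.

\begin{lemma}\label{compact}
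On $V$, the operator $D$ is semisimple with imaginary eigenvalues. Hence the orbit
$\{e^{sD}b\}$ of any $b\in V$ is bounded, and its convex hull contains the
projection $b^\circ$ of $b$ to $\ker D$ along $DV$.
\end{lemma}

\begin{proof}
Let $\fa\subset\mathrm{End}(V)$ be the Lie algebra of the group preserving $b^n$.
{\it If $B\in\fa$ and $B^2=0$, then $B=0$.} Indeed, $(b+sBb)^n=b^n$ gives
$Bb\cdot b^{n-1}=(Bb)^2\cdot b^{n-2}=0$, so $Bb=0$ for every K\"ahler class $b$ by
the Hodge index theorem.

We have $D\in\fa$, and $R=P+\bar P-1$ differs from an element of $\fa$ by a scalar.
Since $P$ and $\bar P$ are projections,
$$DR=-RD,\qquad R^2=1+D^2 .$$
Thus $[D,D^kR]=2D^{k+1}R$, and $[D^kR,R]=2(D^k+D^{k+2})$ for odd $k$. It follows
that $\fa$ contains $h(D)R$ for every real polynomial $h$ with $h(0)=0$, and $h(D)$
for every odd one.

Let $\Sigma$ consist of $0$ and the eigenvalues of $\pm D$, and let
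$r(t)=\prod_{\lambda\in\Sigma}(t-\lambda)$. This is an odd real polynomial, and
$r(D)$ is nilpotent. Suppose $r(D)\neq0$, and let $B=r(D)^k$ be its last non-zero
power, so that $B^2=0$. If $k$ is odd then $B\in\fa$, a contradiction. If $k$ is
even then $BD$ and $BR$ lie in $\fa$ and have square zero. They vanish, and so does
$B=B(R^2-D^2)$, again a contradiction. Hence $D$ is semisimple.

Next choose a real polynomial $h$ equal to $1$ at the points of $\Sigma$ with
positive real part and to $0$ at the others. Then $(h(D)R)^2=h(D)h(-D)R^2=0$. So
$h(D)R=0$ and $h(D)(1+D^2)=0$, which shows that no eigenvalue has positive real
part. Negative real parts are excluded in the same way. Finally, the projection to
$\ker D$ is the product of the operators $\frac12(1+e^{\pi D/\lambda})$ over the
eigenvalues $i\lambda$ with $\lambda>0$.
\end{proof}

The next lemma says that a pure K\"ahler class behaves in cohomology like the class
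of a product metric. We work with Lie algebras of Lefschetz operators, in the
manner of \cite{LL}.

\begin{lemma}\label{lef}
Let $b$ be a pure K\"ahler class. Any $c\in H^{p,p}(M,\R)$ with $Pc=pc$ is a
multiple of $b_+^p$.
\end{lemma}

\begin{proof}
On $\bigoplus_jH^{j,j}(M,\R)$ let $L_\pm$ be multiplication by $b_\pm$. Let
$(L,H,\Lambda)$ be the $\mathfrak{sl}_2$-triple of $L=L_++L_-$, and let
$w=e^Le^{-\Lambda}e^L$. Put $S=P+\bar P-p$, so that $[S,L_+]=2L_+$ and
$[S,L_-]=0$. The operators $L_\pm,H,\Lambda,S$ are skew for the pairing
$\beta(a,a')=(-1)^j\int aa'$, $a\in H^{j,j}$. By the Hodge--Riemann relations
$\beta(a,wa')$ is a Euclidean inner product, for which a $\beta$-skew operator $B$
has adjoint $B^*=-w^{-1}Bw$. In particular $L^*=\Lambda$, and $B^*=-B$ if $B$
commutes with the triple. Put $\Lambda_\pm=L_\pm^*$.

Under the adjoint action of the triple, $L_+$ is a highest weight vector of weight
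$2$. Hence conjugation by $w$ changes the sign of $h=[L_+,\Lambda]$, and
$h=h^*=[L,\Lambda_+]$. The operator $k=S-h$ commutes with $L$ and $H$, hence with
$\Lambda$, so $k^*=-k$. Set
$$z=[k,L_+]=-[k,L_-],\qquad
\sigma=h-[L_+,\Lambda_+]=[L_+,\Lambda_-]=[L_-,\Lambda_+].$$
Then $\sigma^*=\sigma$, and
$$[h,L_+]=2L_+-z,\qquad [h,L_-]=z,\qquad [L,\sigma]=[L_-,h]=-z .$$
Applying $\ad k$ to the second identity gives
$$[k,z]=[L_-,[\Lambda,z]]-[h,z].$$
We pair this with $L_+$, using the inner product $(B,B')=\tr(B^*B')$, for which
$(\ad B)^*=\ad B^*$. Note that $(z,L_+)=0$, since $\ad k$ is skew. The left side
gives $-|z|^2$. The right side gives
$(z,-[L,\sigma])-(z,2L_+-z)=2|z|^2$. So $z=0$.

Now $\sigma$ commutes with the triple, so $\sigma^*=-\sigma$ and $\sigma=0$.
Therefore $(L_+,h,\Lambda_+)$ is an $\mathfrak{sl}_2$-triple. Also
$[k,h]=[z,\Lambda]=0$, so $S$ is a normal operator with self-adjoint part $h$. As
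$c$ is real we have $Sc=pc$, and hence $hc=pc$. Thus $c$ lies in the image of
$L_+^p$, and by its degree in $L_+^pH^0(M,\R)$.
\end{proof}

Finally, a bound on the angle between $T_+$ and $T_-$ controls the action of $D$.
The smoothing used in the proof is of the kind introduced by Demailly, cf.\
\cite{De92}.

\begin{lemma}\label{nef}
Let $T$ be a closed positive $(1,1)$-current with bounded local potentials, such
that $T_{++}\le AT$. Then the classes $(2A+1)[T]\pm D[T]$ are nef.
\end{lemma}

\begin{proof}
We first show that if $\alpha,\alpha'$ are smooth closed real $(1,1)$-forms with
$\gamma=\alpha+D\alpha'>0$, then $c=[\alpha]+D[\alpha']$ is a K\"ahler class
(cf.\ \cite[Lemma~2.1]{St}). The form $P\alpha'$ differs from a closed
representative of $P[\alpha']$ by a $\bar\partial$-exact form. So $c$ has a closed
representative $\gamma+\beta+\bar\beta$ with $\beta$ of type $(2,0)$. The forms
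$(\beta\wedge\bar\beta)^j$ are weakly positive, whence
$\int_{S}(c+t[\omega_0])^{\dim S}>0$ for every subvariety $S$ and all $t\ge0$. By
\cite[Thm.~4.2]{DP}, $c$ is K\"ahler.

Write $T=\theta+\ddb\varphi$ with $\theta$ smooth. The mean oscillation of $\varphi$
on balls of radius $r$ tends to zero uniformly as $r\to0$. Indeed, the supremum of
a bounded plurisubharmonic function on concentric balls is convex in $\log r$, so it
changes by $O(1/|\log r|)$ between $r$ and $3r$, and the sub-mean inequality gives
the claim. Consequently $r^2$ times the average of $\tr_{\omega_0}T$ on such balls
also tends to zero uniformly.

Let $\varphi_r$ be the average of $\varphi$ against the normalized kernel
$\chi(\mathrm{dist}^2/r^2)$, where $\chi\ge 0$ is a cut-off function. In holomorphic
normal coordinates for $\omega_0$ at a given point,
$$\varphi_r(z)=\int\varphi(z+r\zeta)K(z,\zeta,r)\,d\zeta,\qquad \int K\,d\zeta=1 .$$
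Here $K$ is smooth up to $r=0$ and compactly supported in $\zeta$. Moreover
$\nabla_zK(0,\zeta,0)=0$, since $K(z,\zeta,0)$ depends on $z$ only through the metric
coefficients at $z$. Differentiate twice at $z=0$, and integrate by parts in $\zeta$
the terms containing $\nabla\varphi$. All terms in which $K$ is differentiated are
then bounded by the mean oscillation of $\varphi$. So, uniformly on $M$,
$$T_r:=\theta+\ddb\varphi_r=T'_r+o(1),\qquad
T'_r=\int T(r\zeta)K(0,\zeta,r)\,d\zeta\ge0 .$$
The projections onto $T_+$ at $r\zeta$ and at $0$ differ by $O(r)$. Using
$T(v+v')\le2T(v)+2T(v')$, we obtain $(T'_r)_{++}\le2AT'_r+o(1)$. Any semipositive
form $\alpha$ satisfies $\pm D\alpha\le\alpha_{++}+\alpha$, by Cauchy--Schwarz.
Hence $(2A+1)T_r\pm DT_r\ge-o(1)\,\omega_0$, and the first paragraph applies.
\end{proof}

\section{Transverse K\"ahler structures}\label{three}

We keep the notation of section~\ref{two}. Our first aim is to construct transverse
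volume forms for the two foliations, starting from the following result.

\begin{thm}[{\cite[Thm.~1.4]{CaP}}]\label{psef}
If $K_M$ is pseudo-effective, then so is the determinant of every torsion-free
quotient of $T^*M$. In particular $K_+$ and $K_-$ are pseudo-effective.
\end{thm}

A metric on $K_+$ with local weights $\phi=-\log|dx|^2$, where
$dx=dx_1\wedge\dots\wedge dx_p$, defines a global $(p,p)$-form
$\mu_+=e^{\phi}\,i^{p^2}dx\wedge d\bar x$. The next lemma is a variant of a theorem
of Demailly \cite{De02}.

\begin{lemma}\label{basic}
Suppose that the weights $\phi$ are locally integrable and bounded above, and are
plurisubharmonic in $y$ for almost every $x$. Then $\phi$ is almost everywhere a
function of $x$ alone. In particular $\mu_+$ is closed.
\end{lemma}

\begin{proof}
The current $\ddb\mu_+=i\partial_-\bar\partial_-e^\phi\wedge i^{p^2}dx\wedge d\bar x$
is positive and pairs to zero with $\omega_0^{q-1}$, so it vanishes. Thus $e^\phi$ is
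pluriharmonic in $y$ for almost every $x$. A positive harmonic function with
subharmonic logarithm is constant.
\end{proof}

\begin{prop}\label{product}
Suppose that $K_M$ is pseudo-effective and that $M$ has a pure K\"ahler class $b$.
Then there are closed $(1,1)$-forms $\eta_+$ and $\eta_-$ with bounded measurable
coefficients, locally pulled back from the $x$- and $y$-factors respectively, such
that $C^{-1}\omega_0\le\eta_++\eta_-\le C\omega_0$ for some $C>0$.
\end{prop}

\begin{proof}
Choose plurisubharmonic weights $\phi_\pm$ on $K_\pm$. By Lemma~\ref{basic} they
define closed positive forms $\mu_\pm$, and by Lemma~\ref{lef} we may scale these so
that $[\mu_+]=b_+^p$ and $[\mu_-]=b_-^q$. Write $\mu=\mu_+\wedge\mu_-=e^\psi dV$. For
every K\"ahler form $\omega\in b$ we then have
\begin{equation}\label{equal}
\int\omega_{++}^p\wedge\mu_-=\int\mu_+\wedge\omega_{--}^q=\int\mu
=b_+^pb_-^q=\tbinom np^{-1}b^n .
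\end{equation}

The function $\psi$ is quasi-plurisubharmonic, so by \cite{De92} there are smooth
$\psi_j\downarrow\psi$ with $\ddb\psi_j\ge-C\omega_0$. By \cite{Yau} there are
K\"ahler forms $\omega_j\in b$ with $\omega_j^n=\binom np c_je^{\psi_j}dV$, where
$c_j\to1$. Theorem~\ref{est}(iii), with $\rho=0$, gives $\omega_j\le C\omega_0$. Put
$$f_j=\frac{\binom np(\omega_j)_{++}^p\wedge(\omega_j)_{--}^q}{\omega_j^n}
=\prod_l(1-s_l^2)^{-1}\ge1,$$
where the $s_l$ are the cosines of the principal angles between $T_+$ and $T_-$ for
$\omega_j$. For $\omega=\omega_j$, the densities with respect to $\mu$ of the first
two integrands in \eqref{equal} have product $c_je^{\psi_j-\psi}f_j\ge c_jf_j$. By
Cauchy--Schwarz,
$$\int\sqrt{c_jf_j}\;\mu\le\int\mu .$$
So, along a subsequence, $f_j\to1$ almost everywhere, and the off-diagonal blocks of
$\omega_j$ tend to zero. A weak limit of the $\omega_j$ is therefore a closed form
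$\eta_++\eta_-\in b$ with bounded coefficients, consisting of its two diagonal
blocks. Separating types in $d(\eta_++\eta_-)=0$ shows that each block is closed and
is locally pulled back from its factor. Also $[\eta_+]=Pb$.

It remains to obtain the lower bound. Let $\kappa$ be the class of $K_+$. For small
$t>0$ the class $b+t\kappa$ is pure and K\"ahler, and the above construction gives a
form $\eta'_+\in b_++t\kappa$. Then $(\eta'_+-\eta_+)/t=\ddb\phi'_+$ for the weights
$\phi'_+$ of some metric on $K_+$. These weights have bounded complex Hessian, so
they are continuous, and they are pluriharmonic in $y$. Lemma~\ref{basic}, applied to
$2\phi_+-\phi'_+$, shows that $\phi'_+$ depends on $x$ alone. Construct $\phi'_-$ in
the same way, and repeat the first two paragraphs with $\phi'_\pm$ in place of
$\phi_\pm$. The new $\psi$ is quasi-plurisubharmonic and bounded. So
$\omega_j\le C\omega_0$ and $\omega_j^n\ge C^{-1}\omega_0^n$, which bounds $\omega_j$
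and its limit from below.
\end{proof}

We now produce a pure K\"ahler class. For a K\"ahler form $\omega$, the angle between
$T_+$ and $T_-$ is measured by the continuous function
$$u_\omega=\log\max_{v\ne0}\frac{\omega(v_+)}{\omega(v)}\ge0 .$$
If $\tilde\omega$ is another K\"ahler form, comparing the extreme eigenvalues of
$\omega$ relative to $\tilde\omega$ gives
\begin{equation}\label{compare}
u_\omega\le u_{\tilde\omega}+n\log\tr_{\tilde\omega}\omega
-\log(\omega^n/\tilde\omega^n).
\end{equation}
At a given point, extend a maximizing vector to a local holomorphic vector field $v$
whose covariant derivative vanishes there. Then $v_+$ is holomorphic too, and
$\log(\omega(v_+)/\omega(v))$ touches $u_\omega$ from below. The Bochner formula gives
\begin{equation}\label{bochner}
\Delta_\omega u_\omega\ge\frac{\Ric(v)}{\omega(v)}-\frac{\Ric(v_+)}{\omega(v_+)}
\end{equation}
in the barrier sense. Any continuous lower bound for the right side is therefore a
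lower bound in the sense of distributions. This is a pointwise form of the argument
used for K\"ahler--Einstein metrics in \cite{Be,AG}. We apply it to twisted
K\"ahler--Einstein metrics, treating the exceptional divisor as in \cite{Gue}.

\begin{prop}\label{pure}
Let $Z=(X_Z\times Y_Z)/\Gamma$ be a compact K\"ahler space with terminal
singularities and semiample canonical divisor, where $\Gamma$ acts freely, properly
and diagonally. Let $\pi:M=(X\times Y)/\Gamma\to Z$ be induced by equivariant
resolutions of the two factors, with $X,Y$ simply connected and $M$ K\"ahler. Then
$M$ has a pure K\"ahler class.
\end{prop}

\begin{proof}
{\it Step 1: the cone.} Write $K_M=\pi^*K_Z+E$ with $E=\sum e_lE_l$ effective and
exceptional. Each $E_l$ is locally defined by a function of $x$ alone or of $y$
alone. So the class $N$ of $\pi^*K_Z$ is pure. It contains a smooth form
$\theta_N\ge0$.

Let $W\subset V$ be the pull-back of the real Bott--Chern group $H^{1,1}_{BC}(Z)$,
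and let $\mathcal K\subset W$ be the pull-back of the K\"ahler cone. Since $Z$ has
rational singularities, $W$ consists of the classes vanishing on all
$\pi$-contracted curves \cite[Lemma~3.3]{HP}. A class on $Z$ is nef if its pull-back
is \cite[2.38]{DHP}, so the nef classes in $W$ form the closure of $\mathcal K$.

We claim that $DV\subset W$. A contracted curve lifts to $X\times Y$. By the
K\"unneth formula it is homologous there to the sum of its two projections, which
are tangent to $T_+$ and $T_-$. On such curves $Pb$ and $\bar Pb$ have the same
integral, and the claim follows.

Let $\cU=\mathcal K+\R N$, an open convex cone in $W$. Fix the pull-back $\chi_0$ of
a K\"ahler form on $Z$, and put $b_s=e^{sD}[\chi_0]\in W$. Steps 2--4 prove that
there is a constant $C$, independent of $s$, such that
\begin{equation}\label{key}
b_s\in\cU\quad\Longrightarrow\quad Cb_s\pm Db_s\in\overline{\cU}.
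\end{equation}
Locally $\chi_0$ is comparable to the pull-back of a product of K\"ahler forms on
$X_Z$ and $Y_Z$. Together with Lemma~\ref{compact}, this lets us fix $A\ge2$ with
\begin{equation}\label{A}
(\chi_0)_{++}\le A\chi_0,\qquad(\omega_0)_{++}\le A\omega_0,\qquad
Ab_0-b_s\in\mathcal K\ \text{ for all }s.
\end{equation}

\vspace{0.1cm}
{\it Step 2: the metrics.} Choose Hermitian metrics on the bundles
$\mathcal O(E_l)$, with canonical sections $\xi_l$, and let $\theta_E\in[E]$ be the
resulting curvature form. For $0<\eps\le1$ put
$$\psi_\eps=\sum e_l\log(|\xi_l|^2+\eps^2),\qquad
\theta_\eps=\theta_E+\ddb\psi_\eps .$$
Then $\theta_\eps\ge-\lambda_\eps\omega_0$, where
$\lambda_\eps=C\sum\eps^2/(|\xi_l|^2+\eps^2)$ is uniformly bounded and tends to zero
locally uniformly off $E$. Choose $dV$ with Ricci form $-\theta_N-\theta_E$.

Let $\chi$ be the pull-back of any K\"ahler form on $Z$, and let $\tau>0$ satisfy
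$\tau\chi\le\omega_0$. Put $\sigma=\tau\chi+\eps\omega_0$. By the Aubin--Yau theorem
there is a K\"ahler form $\omega=\theta_N+\sigma+\ddb\varphi$ with
$$m:=\omega^n\Big/\!\int\omega^n=e^{\varphi+\psi_\eps}dV,
\qquad\text{so that}\qquad \Ric=-\omega+\sigma-\theta_\eps .$$
From here on, $C$ denotes constants independent of $s,\chi,\tau$ and $\eps$. Since
$\ddb\varphi\ge-C\omega_0$ and $m$ has mass one, compactness of normalized
quasi-plurisubharmonic functions gives $|\sup\varphi|\le C$. So
Theorem~\ref{est}(i),(ii) apply with uniform constants, and $|\varphi|\le C$.

Now fix $\chi,\tau$ and let $\eps\to0$. The class $c=N+\tau[\chi]$ is big. By
Theorem~\ref{est}(iii) and the Evans--Krylov and Schauder estimates, a subsequence of
the forms $\omega$ converges smoothly to a K\"ahler form on a dense Zariski open set
$\Omega$. We take $\Omega$ disjoint from $E$, with $\chi>0$ on it. The limit current
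$T\in c$ has bounded potentials, so neither $T$ nor $T^{n-1}$ charges
$M\setminus\Omega$. In particular
$\int_\Omega\omega_0\wedge T^{n-1}=\lim\int_M\omega_0\wedge\omega^{n-1}$, and
therefore $\int\lambda_\eps\,\omega_0\wedge\omega^{n-1}\to0$. Also
$[E]\cdot c^{n-1}=0$. It follows that
\begin{equation}\label{error}
r_\eps:=\tr_\omega(\theta_\eps+2\lambda_\eps\omega_0)\ge0
\qquad\text{satisfies}\qquad\int r_\eps\,dm\to0 .
\end{equation}
In this notation \eqref{bochner} gives
\begin{equation}\label{bochner2}
\Delta_\omega u_\omega\ge
\frac{\sigma(v)}{\omega(v)}-\frac{\sigma(v_+)}{\omega(v_+)}-r_\eps .
\end{equation}

\vspace{0.1cm}
{\it Step 3: the case $\chi=\chi_0$.} Here $\sigma_{++}\le A\sigma$ by \eqref{A}. If
$\nu$ is the least eigenvalue of $\sigma$ relative to $\omega$, then
\eqref{bochner2} yields
$$\Delta_\omega\max(u_\omega,\log A)\ge\nu\max(1-Ae^{-u_\omega},0)-r_\eps .$$
Integrating against $m$ and using \eqref{error}, we find $u_T\le\log A$ on $\Omega$.
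By \eqref{compare} with $\tilde\omega=\omega_0$, the functions $u_\omega$ stay bounded
in $L^2(dV)$ as $\eps\to0$. Since $m\le C\,dV$, we conclude that
\begin{equation}\label{ref}
\limsup_{\eps\to0}\int u_\omega\,dm\le\log A\qquad\text{when }\chi=\chi_0 .
\end{equation}

\vspace{0.1cm}
{\it Step 4: proof of \eqref{key}.} Suppose $b_s\in\cU$. Choose $t\ge0$ with
$b_s+tN\in\mathcal K$, and take $\chi$ in this class. Take $\tau$ so small that
$\tau t\le1$, $\tau\chi\le\omega_0$ and $\tau\chi_0\le\omega_0$. Let $\omega,m,c$ be
associated with $\chi$, and $\tilde\omega,\tilde m,\tilde c$ with $\chi_0$, for the
same $\tau$ and $\eps$. Since $DN=0$,
$$c=e^{sD}(\tilde c+\tau tN),\qquad\text{so that}\qquad c^n\ge\tilde c^{\,n}.$$
The measures $m$ and $\tilde m$ are uniformly comparable, because both potentials
are bounded. Hence $\omega^n\ge C^{-1}\tilde\omega^n$ for small $\eps$. By \eqref{A}
the class $A\tilde c-c$ is nef, so $\int\tr_{\tilde\omega}\omega\,d\tilde m\le nA$.
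Now \eqref{compare}, \eqref{ref} and Jensen's inequality give, for small $\eps$,
$$\int u_\omega\,dm\le C\int u_\omega\,d\tilde m\le C .$$

By \eqref{bochner2} we have $\Delta_\omega u_\omega\ge-\tr_\omega\sigma-r_\eps$, while
$\Delta_\omega\varphi\le n-\tr_\omega\sigma$ because $\theta_N\ge0$. Thus
$\Delta_\omega(u_\omega-\varphi)\ge-n-r_\eps$, and Theorem~\ref{est}(ii) gives
$$u_\omega(x)\le C+\int G(x,\cdot)\,r_\eps\,dm .$$
The last term tends to zero in $L^1(m)$ by \eqref{error}. So $u_T\le C$ on $\Omega$,
and $T_{++}\le e^CT$ on $M$. By Lemma~\ref{nef} the classes $Cc\pm Dc$ are nef, for a
larger $C$. They lie in $W$, hence in $\overline{\mathcal K}$. As $c\equiv\tau b_s$
modulo $N$, this proves \eqref{key}.

\vspace{0.1cm}
{\it Step 5: conclusion.} Let $I$ be the largest open interval around $0$ on which
$b_s\in\cU$. If $I$ had a finite endpoint $s_*$, there would be a linear form $\ell$
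on $W$, positive on $\cU$, with $\ell(b_{s_*})=0$. But \eqref{key} gives
$|\frac d{ds}\ell(b_s)|\le C\ell(b_s)$ on $I$, so $\ell(b_s)$ cannot reach zero in
finite time. Hence $I=\R$.

By Lemma~\ref{compact} and convexity, $b_0^\circ\in\cU$. Adding a multiple of $N$, we
obtain a pure class $a\in\mathcal K$. Since $[\omega_0]^\circ-[\omega_0]\in DV\subset
W$, for large $t$ the pure class $[\omega_0]^\circ+ta$ lies in
$[\omega_0]+\mathcal K$, and so is K\"ahler.
\end{proof}

\section{Generalized K\"ahler manifolds}\label{four}

Our generalized K\"ahler metrics will come from closed forms of mixed signature.
This is a global version of the local potentials of \cite{GHR}; compare
\cite[\S3]{AG}.

\begin{lemma}\label{criterion}
Let $\alpha$ be a closed real $(1,1)$-form on a split manifold, positive on $T_+$ and
negative on $T_-$. Then $F_+=\alpha_{++}-\alpha_{--}$ is the fundamental form of a
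generalized K\"ahler metric for $(J_+,J_-)$.
\end{lemma}

\begin{proof}
The metric is compatible with $J_-$, and $F_-=-\alpha_{++}-\alpha_{--}$. Write
$d=\delta_++\delta_-$ and $d^c_\pm=\pm\delta^c_++\delta^c_-$ according to the
splitting. Locally $\alpha=dd^c_+f$, so $\alpha_{\pm\pm}=\delta_\pm\delta^c_\pm f$ and
$$d^c_+F_+=\delta^c_-\delta_+\delta^c_+f-\delta^c_+\delta_-\delta^c_-f=-d^c_-F_- .$$
This form is closed, because the four operators $\delta_\pm,\delta^c_\pm$ anticommute
and have square zero. So \eqref{GK} holds.
\end{proof}

To reach the setting of Proposition~\ref{pure} we use the minimal model program.

\begin{thm}[\cite{HX,HW}; see also \cite{HL}]\label{mmp}
Starting from a compact K\"ahler manifold, a finite sequence of divisorial
contractions and flips leads, through compact K\"ahler spaces with terminal
singularities, either to a space with semiample canonical divisor or to a Mori fibre
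space. All the contractions involved are projective morphisms with connected fibres
onto normal compact K\"ahler spaces, with $-K$ relatively ample.
\end{thm}

By Takayama's theorem \cite{Ta}, resolving a normal complex space which underlies a
klt pair does not change its fundamental group. Nor do the above contractions, as
one sees by applying this theorem to the relative anticanonical cone.

We call a possibly non-compact space {\it uniruled} if rational curves cover a
non-empty open subset of it. This property is invariant under proper modifications.
For the factor $Y$ in \eqref{cover} it means that rational curves cover all of $Y$,
because the cycle space of $M$ has countably many components and these are compact
\cite{Fu}. Contractions of split manifolds were studied in \cite{CP,Ho}; given
\eqref{cover}, they are easy to describe.

\begin{lemma}\label{reduce}
Let $M$ be a compact K\"ahler manifold as in \eqref{cover}. There is a compact
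K\"ahler space $Z=(X_Z\times Y_Z)/\Gamma$, with terminal singularities, semiample
canonical divisor and universal cover $X_Z\times Y_Z$, such that $Y$ is joined to
$Y_Z$ by a finite chain of equivariant projective morphisms with connected fibres.
Each of these is either bimeromorphic, or points towards $Y_Z$ and has uniruled
source. The factors $X_Z$ and $Y_Z$ may be points.
\end{lemma}

\begin{proof}
Let $f:(X_1\times Y_1)/\Gamma\to B$ be a contraction in Theorem~\ref{mmp}, with
$X_1,Y_1$ normal and simply connected. It lifts to a proper map
$\tilde f:X_1\times Y_1\to\tilde B$ of universal covers, with connected projective
fibres. A compact curve $(c_1,c_2)$ in $X_1\times Y_1$ is homologous to
$(c_1,y)+(x,c_2)$, for any points $x$ and $y$. Integrating the pull-back of a
K\"ahler form on $B$, we see that if $\tilde f$ contracts $(c_1,c_2)$, then it
contracts all the curves $(c_1,y)$ and $(x,c_2)$.

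Any two points of a fibre are joined by a chain of curves. So the equivalence
relation defined by $\tilde f$ is the product of relations on $X_1$ and $Y_1$. Their
quotients $X_B$ and $Y_B$ are the Stein factorizations of the restrictions of
$\tilde f$ to slices, and $\tilde B=X_B\times Y_B$ by normality. If $f$ is a flipping
contraction, the relative canonical algebra of $\tilde f$ is the Segre product of
those of $X_1\to X_B$ and $Y_1\to Y_B$. Hence the flip is also covered by a product.

Thus every step preserves the form \eqref{cover}. If the program ends with a
semiample canonical divisor, we are done. Otherwise it ends with a Mori fibre space
$f$. Its general fibre is Fano, so $Y_1\to Y_B$ is bimeromorphic or $Y_1$ is
uniruled. Take functorial resolutions of $X_B$ and $Y_B$. As $\Gamma$ acts
cocompactly, these are finite sequences of blow-ups with invariant centres, so they
give a K\"ahler resolution $B'\to B$. The composite of the surjections
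$\pi_1(M)\to\pi_1(B')\to\pi_1(B)$ is an isomorphism, so $B'$ again has the form
\eqref{cover}. We conclude by induction on the dimension.
\end{proof}

\vspace{0.2cm}\noindent{\bf Proof of Theorem~\ref{metric}.}
Since $Y$ is not uniruled, all the morphisms in the chain of Lemma~\ref{reduce} are
bimeromorphic. Let $\hat Y$ be a functorial resolution of the main component of their
fibre product. It is an equivariant projective modification of both $Y$ and $Y_Z$.
Let $\hat X$ be a functorial resolution of $X_Z$. Then
$\hat M=(\hat X\times\hat Y)/\Gamma$ is a K\"ahler resolution of $Z$, with
pseudo-effective canonical bundle, and $\hat X,\hat Y$ are simply connected.

Fix a K\"ahler form on $\hat M$. Its restrictions to the slices $\{x\}\times\hat Y$
are complete metrics on $\hat Y$, permuted by $\Gamma$. They are uniformly equivalent
to one another. This is trivial if $\hat X$ is a point. Otherwise it follows from
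Propositions~\ref{pure} and \ref{product}, since all of them are uniformly equivalent
to $\eta_-$. The supremum of their distance functions is therefore a proper
$\Gamma$-invariant distance on $\hat Y$. By the Arzel\`a--Ascoli theorem, the closure
$G_-$ of the image of $\Gamma$ in its isometry group is locally compact, and acts
properly on $\hat Y$ by biholomorphisms. Define $G_+$ on $\hat X$ in the same way.

As $\Gamma$ acts properly and cocompactly on $\hat X\times\hat Y$, it is a cocompact
lattice in $G_+\times G_-$. Hence $G_-$ is unimodular. The closed relation
$\hat Y\times_Y\hat Y$ is invariant under $\Gamma$, and so under $G_-$. Thus the
action of $G_-$ descends to a proper action on $Y$ by biholomorphisms.

We now return to $M$ and average. Let $\omega$ be the lift to $X\times Y$ of a
K\"ahler form on $M$. Choose a smooth compactly supported function $\rho_0\ge0$ on
$X\times Y$ whose $\Gamma$-translates sum to $1$. Fix $y_0\in Y$ and put
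$\rho(x,g)=\rho_0(x,gy_0)$. This function on $X\times G_-$ also has compact support,
and its translates sum to $1$. With $dg$ a Haar measure, define
$$\eta=\int_{G_-}\Big(\int_X\rho(x,g)\,(\mathrm{id}\times g)^*\omega^{p+1}\Big)dg,$$
where the inner integral is along the fibres of $X\times Y\to Y$. This is a smooth
positive $(1,1)$-form on $Y$.

The family $(\mathrm{id}\times g)^*\omega^{p+1}\,dg$ is invariant under
$(x,g)\mapsto(\gamma x,\gamma g)$. Unfolding the integral therefore shows that $\eta$
is unchanged if $\rho$ is replaced by any other compactly supported function whose
translates sum to $1$. Since $dg$ is right invariant, $\eta$ is $G_-$-invariant.
Finally, $d\eta$ is given up to sign by the same integral with $d_X\rho$ in place of
$\rho$. It vanishes because the translates of $d_X\rho$ sum to zero. So $\eta$ is a
$\Gamma$-invariant K\"ahler form on $Y$. \qed

\vspace{0.2cm}\noindent{\bf Proof of Theorem~\ref{main}.}
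Write $M$ as in \eqref{cover}, by \cite{OA}, and let $\omega$ be a K\"ahler form on
$M$. We look for a form $\alpha$ as in Lemma~\ref{criterion}.

In case (a), $Y$ is not uniruled. The form $\eta$ of Theorem~\ref{metric} descends to
$M$, and $\alpha=\omega-t\eta$ has the required signs for large $t$.

In case (b) we may thus assume that $Y$ is uniruled. The space $Z$ of
Lemma~\ref{reduce} is not uniruled, so neither is $Y_Z$, and $\dim Y_Z<\dim Y\le2$.
Hence $Y_Z$ is a point, $\C$ or the disc. It contains no rational curve, so the
meromorphic map from $Y$ to $Y_Z$ is holomorphic. This map is proper, and its fibres
are connected and equidimensional.

If $Y_Z$ is a point, then $Y$ is compact, simply connected and uniruled, so it is
$\C P^1$ or a rational surface. Otherwise the general fibre is $\C P^1$ and every
fibre is a tree of rational curves. In either case each automorphism of a fibre has a
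fixed point. So the proper action of $\Gamma$ on $X\times Y_Z$ is free, and we obtain
an equidimensional surjection of compact manifolds
$$f:M\longrightarrow M'=(X\times Y_Z)/\Gamma .$$
By a theorem of Varouchas \cite{Va}, the image of a compact K\"ahler manifold under
such a map carries a K\"ahler form $\omega'$.

If $Y_Z$ is a curve, case (a) applied to $M'$ gives a closed $(1,1)$-form $\alpha'$
which is positive on $TX$ and negative on $TY_Z$. If $Y_Z$ is a point, put
$\alpha'=\omega'$. Then $f^*\alpha'$ is positive on $T_+$ and non-positive on $T_-$.
So $\alpha=f^*\alpha'-\eps\omega$ has the required signs for small $\eps>0$.

In both cases we may add $\ddb h$ to $\alpha$, for any $C^2$-small function $h$, which
gives the family of metrics. If $\dim_\C M\le5$, one of the summands has rank at most
two. The converse in the last assertion is \cite[Thm.~4]{AG}. \qed

\vspace{0.2cm}\noindent{\bf Proof of Corollary~\ref{class}.}
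A local K\"ahler product is generalized K\"ahler, so (iii) implies (i), and (i)
implies (ii) by \cite[Thm.~4]{AG}. Assume (ii). As $M$ is not uniruled, $K_M$ is
pseudo-effective by Theorem~\ref{mmp}, and so are $K_\pm$ by Theorem~\ref{psef}. Now
$T_\mp$ is the kernel of a holomorphic form with values in $K_\pm^{-1}$, and the
kernel of a form with values in the dual of a pseudo-effective line bundle is
integrable \cite{De02}. Thus $M$ has the form \eqref{cover}. Neither factor is
uniruled, and Theorem~\ref{metric}, applied to each, gives (iii). \qed

\begin{rem}
Hypothesis (b) is used only to control the map from $Y$ to $Y_Z$, above all to make
it holomorphic. When $Y$ is uniruled of dimension at least three, flips can create
points of indeterminacy, and the pull-back of $\alpha'$ is then singular. This is why
our argument leaves the conjecture open for some uniruled manifolds of complex
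dimension six or more.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AG} V.~Apostolov and M.~Gualtieri, {\it Generalized K\"ahler manifolds with
split tangent bundle}, arXiv:math/0605342. Numbering refers to the version of May
2006.

\bibitem{Be} A.~Beauville, {\it Complex manifolds with split tangent bundle}, in
Complex analysis and algebraic geometry, de Gruyter, 2000.

\bibitem{BBEGZ} R.~Berman, S.~Boucksom, P.~Eyssidieux, V.~Guedj and A.~Zeriahi,
{\it K\"ahler--Einstein metrics and the K\"ahler--Ricci flow on log Fano varieties},
J. Reine Angew. Math. {\bf 751} (2019).

\bibitem{BPT} M.~Brunella, J.~V.~Pereira and F.~Touzet, {\it K\"ahler manifolds with
split tangent bundle}, Bull. Soc. Math. France {\bf 134} (2006).

\bibitem{CP} F.~Campana and T.~Peternell, {\it Projective manifolds with splitting
tangent bundle, I}, Math. Z. {\bf 241} (2002).

\bibitem{CaP} J.~Cao and M.~P\u aun, {\it Remarks on relative canonical bundles and
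algebraicity criteria for foliations in K\"ahler context}, arXiv:2502.02183.

\bibitem{DHP} O.~Das, C.~Hacon and M.~P\u aun, {\it On the 4-dimensional minimal
model program for K\"ahler varieties}, Adv. Math. {\bf 443} (2024).

\bibitem{De92} J.-P.~Demailly, {\it Regularization of closed positive currents and
intersection theory}, J. Algebraic Geom. {\bf 1} (1992).

\bibitem{De02} J.-P.~Demailly, {\it On the Frobenius integrability of certain
holomorphic $p$-forms}, in Complex geometry (G\"ottingen, 2000), Springer, 2002.

\bibitem{DP} J.-P.~Demailly and M.~P\u aun, {\it Numerical characterization of the
K\"ahler cone of a compact K\"ahler manifold}, Ann. of Math. {\bf 159} (2004).

\bibitem{DGG} E.~Di Nezza, V.~Guedj and H.~Guenancia, {\it Families of singular
K\"ahler--Einstein metrics}, J. Eur. Math. Soc. {\bf 25} (2023).

\bibitem{Fu} A.~Fujiki, {\it Closedness of the Douady spaces of compact K\"ahler
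spaces}, Publ. Res. Inst. Math. Sci. {\bf 14} (1978).

\bibitem{GHR} S.~J.~Gates, C.~M.~Hull and M.~Ro\v cek, {\it Twisted multiplets and
new supersymmetric non-linear $\sigma$-models}, Nuclear Phys. B {\bf 248} (1984).

\bibitem{Gu} M.~Gualtieri, {\it Generalized K\"ahler geometry}, Comm. Math. Phys.
{\bf 331} (2014).

\bibitem{GT} V.~Guedj and T.~D.~T\^o, {\it K\"ahler families of Green's functions},
J. \'Ec. polytech. Math. {\bf 12} (2025); arXiv:2405.17232.

\bibitem{Gue} H.~Guenancia, {\it Semistability of the tangent sheaf of singular
varieties}, Algebr. Geom. {\bf 3} (2016).

\bibitem{GPSS} B.~Guo, D.~H.~Phong, J.~Song and J.~Sturm, {\it Diameter estimates in
K\"ahler geometry}, Comm. Pure Appl. Math. {\bf 77} (2024).

\bibitem{HW} C.~Hacon and P.~Wang, {\it Termination of the K\"ahler MMP with
scaling}, arXiv:2611.29683.

\bibitem{HX} C.~Hacon and L.~Xie, {\it On the K\"ahler MMP and the transcendental
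base-point-free theorem}, arXiv:2607.24986.

\bibitem{Ho} A.~H\"oring, {\it Uniruled varieties with split tangent bundle},
Math. Z. {\bf 256} (2007).

\bibitem{HP} A.~H\"oring and T.~Peternell, {\it Minimal models for K\"ahler
threefolds}, Invent. Math. {\bf 203} (2016).

\bibitem{HL} Z.~Hu and K.~Liu, {\it Good minimal models and termination with scaling
for compact K\"ahler pairs}, arXiv:2611.41013.

\bibitem{LL} E.~Looijenga and V.~Lunts, {\it A Lie algebra attached to a projective
variety}, Invent. Math. {\bf 129} (1997).

\bibitem{OA} OpenAI, {\it Universal-cover splitting for compact K\"ahler manifolds},
preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{St} J.~Streets, {\it Pluriclosed flow on K\"ahler manifolds},
arXiv:2611.11614.

\bibitem{Ta} S.~Takayama, {\it Local simple connectedness of resolutions of
log-terminal singularities}, Internat. J. Math. {\bf 14} (2003).

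\bibitem{Va} J.~Varouchas, {\it Stabilit\'e de la classe des vari\'et\'es
k\"ahl\'eriennes par certains morphismes propres}, Invent. Math. {\bf 77} (1984).

\bibitem{Yau} S.-T.~Yau, {\it On the Ricci curvature of a compact K\"ahler manifold
and the complex Monge--Amp\`ere equation, I}, Comm. Pure Appl. Math. {\bf 31} (1978).

\end{thebibliography}

\end{document}
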